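\documentclass[prd,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm,booktabs}
\begin{document}

\title{Spin-parity ordering and lower mass bounds for charmed pentaquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact inequalities among the masses of the charmed pentaquarks $qqqq\bar c$ ($q=u,d$), treated as a coupled $\bar DN$--$\bar D^*N$ system with the most general local potential. The lowest state is proved to have $J^P=1/2^-$, provided that the $\bar c$ spin couples more strongly to its own light quark than to the nucleon. For $J^P=1/2^+$ we also need a limit on the tensor force, whose constant is optimal. Lattice QCD has recently found no bound state with $J^P=1/2^-$, and our inequalities extend this conclusion to every spin and parity. With heavy quark spin symmetry, any $\bar D^*N$ bound level must lie above 2877 MeV, and above 2912 MeV if it is a pure $S$ wave. We also constrain the $P$-wave resonances and, at leading order in $1/N_c$, obtain $M\ge3099$ MeV for isospin 2.
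\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Multiquark hadrons are among the most direct probes of non-perturbative QCD, and many candidates have now been observed (see the reviews in Ref.~\cite{rev}). The charmed pentaquark $qqqq\bar c$ has a special place among them, since no three-quark baryon carries its flavor. Below the $\bar DN$ threshold at 2806 MeV it could only decay weakly.

Stable pentaquarks with a heavy antiquark were proposed in 1987 \cite{GL}, and their existence and parity have been debated ever since. Soliton, chiral quark and diquark models suggested stable states of positive parity \cite{pos}, while a five-body calculation found no binding for the strange configurations \cite{RVV}. Cohen, Hohler and Lebed found that binding by pion exchange depends on the unknown short-range potential \cite{CHL}. Particular meson-exchange potentials give a bound $1/2^-$ state and resonances of both parities \cite{YS,Y1,Y2}. Gerasyuta, Kochkin and Liu solved relativistic five-quark equations and predicted ten levels with $I=0,1,2$ and $J^P=1/2^\pm,3/2^\pm$ between 2980 and 3387 MeV, the lightest being $1/2^+$ \cite{GKL}. Their estimated error of 20\% leaves the stability of each level undecided.

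In 2026, the HAL QCD Collaboration computed $S$-wave $\bar DN$ scattering at the physical pion mass and found no bound state for $I=0$ or $1$ \cite{HAL}. This result has since been applied to femtoscopy \cite{Shen}. However, it concerns $J^P=1/2^-$ only. It does not address the positive-parity states, and Ref.~\cite{HAL} lists the $\bar D^*N$ state with $J^P=3/2^-$ as a subject for future study.

In this work, we show that the $1/2^-$ channel controls all the others. We do not choose a potential. Instead, we turn a wave function of arbitrary $J^P$ into a $1/2^-$ wave function whose energy is not larger. Lowering an energy by taking moduli is a classical idea \cite{LM,Kato}, and variational mass inequalities have a long history \cite{NL}. The difficulty here is that the tensor force, the centrifugal barrier and the $D^*$--$D$ splitting do not commute. To our knowledge, the resulting ordering and bounds are new.

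Section~\ref{sec2} introduces the coupled-channel equations, and Sec.~\ref{sec3} derives the inequalities. They are combined with the lattice input in Sec.~\ref{sec4}. A summary and an appendix close the paper.

\section{Brief introduction of the coupled-channel equations}\label{sec2}

We first work at fixed isospin $I=0$ or $1$. The $\bar D^{(*)}N$ system carries three spins $1/2$: the antiquark $\bm\sigma_c$, the light cloud of the meson $\bm\sigma_q$, and the nucleon $\bm\sigma_N$. We write $z_i=\bm\sigma_i\cdot\hat{\bm r}$, $M_{\rm th}=m_D+m_N$ and $\epsilon=m_{D^*}-m_D$, and take
\begin{equation}
H=M_{\rm th}+\frac{\bm p^2}{2\mu}+U, \label{H}
\end{equation}
with $\mu$ the $\bar DN$ reduced mass. Relativistic kinematics is treated in the Appendix.

Time reversal allows only even numbers of Pauli matrices in $U$, and parity forbids $\hat{\bm r}\cdot(\bm\sigma_i\times\bm\sigma_j)$. The most general local potential is therefore
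\begin{eqnarray}
U&=&V_C+V_S\,\bm\sigma_q\!\cdot\!\bm\sigma_N+V_T(3z_qz_N-\bm\sigma_q\!\cdot\!\bm\sigma_N)\nonumber\\
&&+a_\parallel z_cz_q+a_\perp(\bm\sigma_c\!\cdot\!\bm\sigma_q-z_cz_q)\nonumber\\
&&+b_\parallel z_cz_N+b_\perp(\bm\sigma_c\!\cdot\!\bm\sigma_N-z_cz_N). \label{U}
\end{eqnarray}
The seven coefficients are arbitrary bounded functions of $r$. At infinity $V_C\to3\epsilon/4$ and $a_{\parallel,\perp}\to\epsilon/4$, and the others vanish. Thus $U(\infty)=\epsilon(1-\Pi)$, where $\Pi=(1-\bm\sigma_c\cdot\bm\sigma_q)/4$ projects on $\bar DN$. We define
\begin{equation}
\epsilon_0=4\inf_r\,\min\{a_\parallel-|b_\parallel|,\ a_\perp-|b_\perp|\},
\end{equation}
and use two conditions:
\begin{eqnarray*}
\mbox{(A)}&&\epsilon_0\ge0,\\
\mbox{(B)}&&V_T\le\frac{1}{3\mu r^2},\qquad a_\parallel-b_\parallel\le2(a_\perp-b_\perp).
\end{eqnarray*}
If the interaction respects heavy quark spin symmetry (HQSS), then $a_{\parallel,\perp}=\epsilon/4$, $b_{\parallel,\perp}=0$ and $\epsilon_0=\epsilon$. In that case (A) and the second part of (B) hold automatically, with room for symmetry breaking. Neither condition restricts $V_C$, $V_S$ or a negative $V_T$.

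We quantize the spins along $\hat{\bm r}$. Let $s$ and $t_{0,\pm}$ be the singlet and triplet states of the pair $(q,N)$, and let an arrow denote the $\bar c$ spin. The states of positive helicity are
\begin{equation}
e_1=s\!\uparrow,\quad e_2=-t_0\!\uparrow,\quad e_3=t_+\!\downarrow,\quad e_4=t_+\!\uparrow .
\end{equation}
Multiplying them by Wigner functions and projecting on parity gives a basis for each $J^P$, with $e_4$ absent for $J=1/2$. Since $U$ conserves helicity and parity, its matrix is the same for every $J^P$. The nonzero elements of this real symmetric matrix are
\begin{eqnarray}
&&U_{11}=V_C-3V_S,\qquad U_{22}=V_C+V_S-4V_T,\nonumber\\
&&U_{33,44}=V_C+V_S+2V_T\mp(a_\parallel+b_\parallel),\nonumber\\
&&U_{12}=-(a_\parallel-b_\parallel),\qquad U_{13}=-\sqrt2\,(a_\perp-b_\perp),\nonumber\\
&&U_{23}=-\sqrt2\,(a_\perp+b_\perp). \label{Umat}
\end{eqnarray}
In this basis $\Pi=\xi\xi^T$, with
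\begin{equation}
\xi=(1/2,\ 1/2,\ 1/\sqrt2,\ 0).
\end{equation}
A state is a reduced radial function $u(r)=(u_1,\dots,u_4)$ with $u(0)=0$, and $\xi\cdot u$ is its $\bar DN$ component. Its energy is
\begin{equation}
{\cal E}_{J^P}[u]=\int_0^\infty\! dr\left[\frac{|u'|^2}{2\mu}+\frac{u^\dagger L^2u}{2\mu r^2}+u^\dagger(M_{\rm th}+U)u\right]. \label{E}
\end{equation}
Let $M(J^P)$ be the infimum over normalized $u$, and put $M_0=M(1/2^-)$. Then $M(J^P)\le M_{\rm th}$, with strict inequality exactly when there is a bound state below threshold.

Only $L^2$ depends on $J^P$. To find it we use the angular momentum $j=J\pm1/2$ of everything except the $\bar c$ spin, as in Ref.~\cite{SC}. A triplet wave function is a vector field on the sphere, with $t_0$ its radial part and $t_\pm$ its tangential part. Put $n=j(j+1)$. The singlet and the tangential harmonic $\bm LY_j/\sqrt n$ have $L=j$. The harmonics $\hat{\bm r}Y_j$ and $r\bm\nabla Y_j/\sqrt n$ have the opposite parity, and on them
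\begin{equation}
L^2=\begin{pmatrix}n+2&-2\sqrt n\\-2\sqrt n&n\end{pmatrix}. \label{L2}
\end{equation}
The tangential harmonics are absent for $j=0$. For a given $J^P$, parity selects the first pair of states for one value of $j$, and the second pair for the other.

As an example, take $J^P=1/2^-$. It contains the singlet with $j=0$ and the pair (\ref{L2}) with $j=1$. Hence
\begin{equation}
L^2=6\,\zeta\zeta^T,\qquad \zeta=(0,\ \sqrt2,\ -1)/\sqrt3 , \label{zeta}
\end{equation}
where the relative sign is fixed by $L^2\xi=0$, the $\bar DN$ channel being an $S$ wave.

\section{Mass inequalities for the charmed pentaquarks}\label{sec3}

\subsection{Ordering of the levels}

To a normalized state $u$ of any $J^P$ we assign the $1/2^-$ trial state
\begin{equation}
v=\left(|u_1|,\ |u_2|,\ \sqrt{|u_3|^2+|u_4|^2}\right). \label{v}
\end{equation}
At each $r$ we have $|v|=|u|$, $|v'|\le|u'|$ and $\xi\cdot v\ge|\xi\cdot u|$. It remains to compare the potential and centrifugal terms.

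By Eq.~(\ref{Umat}) and the definition of $\epsilon_0$, the matrix $\tilde U=U+\epsilon_0\xi\xi^T$ has no positive off-diagonal element, and $\tilde U_{44}\ge\tilde U_{33}$. Therefore $u^\dagger\tilde Uu\ge v^T\tilde Uv$, that is,
\begin{equation}
u^\dagger Uu\ge v^TUv+\epsilon_0\left[(\xi\cdot v)^2-|\xi\cdot u|^2\right]. \label{pot}
\end{equation}

For the centrifugal term, let $x_s,x_t$ be the singlet and tangential amplitudes with $L=j$. Let $y_0,y_t$ be the amplitudes of the pair (\ref{L2}). Then $v_2=|y_0|$ and $v_3^2=|x_t|^2+|y_t|^2$. The amplitude $x_t$ has $L\ge1$. The pair has $n\ge2$ unless it is the ${}^3P_0$ state, which occurs only for $J^P=1/2^+$. For $n\ge2$, the matrix (\ref{L2}) minus its value at $n=2$ has the eigenvalues
$$(\sqrt n-\sqrt2)(\sqrt n+\sqrt2\pm2)\ge0 .$$
Thus, for $J^P\ne1/2^+$,
\begin{eqnarray}
u^\dagger L^2u&\ge&2|x_t|^2+4|y_0|^2+2|y_t|^2-4\sqrt2\,|y_0||y_t|\nonumber\\
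&\ge&4v_2^2+2v_3^2-4\sqrt2\,v_2v_3=6(\zeta\cdot v)^2 . \label{cent}
\end{eqnarray}
Inserting Eqs.~(\ref{pot}) and (\ref{cent}) in Eq.~(\ref{E}), and using ${\cal E}_{1/2^-}[v]\ge M_0$, we obtain
\begin{equation}
{\cal E}_{J^P}[u]\ge M_0+\epsilon_0\int_0^\infty\! dr\left[(\xi\cdot v)^2-|\xi\cdot u|^2\right]. \label{master}
\end{equation}
The integral lies between 0 and 1.

The case $1/2^+$ needs one more step, which works for any positive-parity state. We assume (A) and (B). All partial waves are now odd, so $u^\dagger L^2u\ge2|u|^2$. Write $(v_2,v_3)=\rho(\sin\alpha,\cos\alpha)$ and define
\begin{equation}
w=(v_1,\ \rho\sin\bar\alpha,\ \rho\cos\bar\alpha),\qquad \bar\alpha=\min(\alpha,\alpha_*), \label{w}
\end{equation}
with $\tan\alpha_*=\sqrt2$. Then $|w|=|v|$, $|w'|\le|v'|$ and $\xi\cdot w\ge\xi\cdot v$. Moreover,
\begin{equation}
6(\zeta\cdot w)^2=2\rho^2(\sqrt2\sin\bar\alpha-\cos\bar\alpha)^2\le2\rho^2 . \label{zw}
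\end{equation}
Where $\alpha\le\alpha_*$, we have $w=v$ and nothing more is needed. Where $\alpha>\alpha_*$, expression (\ref{zw}) equals $2\rho^2/3$, so the centrifugal energy drops by at least $2\rho^2/(3\mu r^2)$. In passing from $v$ to $w$, the potential changes in three ways.

(i) The diagonal terms change by $(U_{33}-U_{22})\rho^2(\sin^2\alpha-2/3)$. Since $U_{33}-U_{22}\le6V_T\le2/(\mu r^2)$, this is at most $2\rho^2/(3\mu r^2)$, which the centrifugal gain covers.

(ii) The term $2U_{23}\rho^2\sin\alpha\cos\alpha$ does not increase, because $U_{23}\le0$ and $\alpha_*>\pi/4$.

(iii) The term $-2v_1\rho(|U_{12}|\sin\alpha+|U_{13}|\cos\alpha)$ does not increase. Indeed, (B) gives $|U_{12}|\le\sqrt2|U_{13}|$, so the bracket is non-increasing on $[\alpha_*,\pi/2]$.

Hence the energy density of $w$ does not exceed that of $u$ minus the last term of Eq.~(\ref{pot}). Equation~(\ref{master}) therefore holds for $1/2^+$ as well, and we have proved the following.

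\medskip\noindent{\bf Theorem 1.} {\it For every potential (\ref{U}) and every $J^P\ne1/2^+$,
\begin{equation}
M(J^P)\ge M(1/2^-)+\min(\epsilon_0,0).
\end{equation}
Under (A) and (B), $M(J^P)\ge M(1/2^-)$ for all $J^P$.}\medskip

The constant $1/3$ in (B) cannot be increased, as shown in the Appendix. We also note that under (A) a bound $1/2^-$ ground state can be chosen with non-negative components, by Eq.~(\ref{v}). It then has $\xi\cdot v\ge|v|/2$, so its $\bar DN$ probability is at least $1/4$. Such a state cannot decouple from the $\bar DN$ channel studied on the lattice.

\subsection{The $\bar D^*N$ levels}

Let $Z=\int|\xi\cdot u|^2dr$ be the $\bar DN$ probability, and put $\eta_i=\xi_iu_i$ for $i=1,2,3$. Equation~(\ref{v}) gives $(\xi\cdot v)^2\ge(\sum|\eta_i|)^2+|u_4|^2/2$. In addition, $(\sum|\eta_i|)^2+|\sum\eta_i|^2\ge2\sum|\eta_i|^2$, since every cross term is non-negative. Together these imply
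\begin{equation}
(\xi\cdot v)^2+|\xi\cdot u|^2\ge|u|^2/2 . \label{half}
\end{equation}

By a $\bar D^*N$ level we mean an eigenstate of $H$ restricted to $Z=0$. This is the closed-channel state which generates a Feshbach resonance \cite{Fesh,Y1}. For such a state we can also use the $S$-wave amplitude $u_S$, which exists for $3/2^-$ and $1/2^-$.

For $3/2^-$ the $S$ wave is a pure triplet, with radial weight $1/3$ and tangential weight $2/3$. Hence $|u_S|\le(v_2+\sqrt2v_3)/\sqrt3$. For $1/2^-$ the $\bar D^*N$ $S$ wave is the unit vector orthogonal to $\xi$ and $\zeta$, namely $[\xi+(1,-1,-\sqrt2)]/\sqrt3$. With $\xi\cdot u=0$ this gives $u_S=(u_1-u_2-\sqrt2u_3)/\sqrt3$. In both cases
\begin{equation}
|u_S|^2\le\tfrac43(\xi\cdot v)^2 . \label{swave}
\end{equation}
We insert Eqs.~(\ref{half}) and (\ref{swave}) in Eq.~(\ref{master}).

\medskip\noindent{\bf Theorem 2.} {\it Assume (A), and also (B) if $J^P=1/2^+$. Every normalized state satisfies $\langle H\rangle\ge M_0+\epsilon_0(1/2-2Z)$. A state with $Z=0$ and $S$-wave probability $P_S$ satisfies
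\begin{equation}
\langle H\rangle\ge M_0+\epsilon_0\max\{1/2,\ 3P_S/4\}. \label{star}
\end{equation}
In particular, this bounds the mass of every $\bar D^*N$ level.}\medskip

The constants $1/2$ and $3/4$ are optimal (see the Appendix).

\subsection{The $P$-wave resonances}

The same trial state works above threshold. Assume (A), (B) and $M_0=M_{\rm th}$, and let $U=U(\infty)$ for $r>R$. At the energy $E=k^2/2\mu$ above threshold, put $\kappa^2=2\mu\epsilon-k^2$ and $x=kR$. We restrict ourselves to
\begin{equation}
x\le2,\qquad \kappa R\ge7/3 . \label{range}
\end{equation}
Suppose that the $1/2^+$ or $3/2^+$ phase shift equals $90^\circ$ modulo $180^\circ$ at $E$, and let $u$ be the scattering solution.

Outside $R$ the open channel is proportional to $C(kr)$, with $C(x)=\sin x+(\cos x)/x$. Its logarithmic derivative at $R$ is $-(\beta+0.3/R)$, where
\begin{equation}
\beta R=0.7-\frac{x^2\cos x}{\cos x+x\sin x}.
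\end{equation}
For $x<\pi/2$ the fraction lies between 0 and $x^2/(1+x^2+x^4/3)<0.47$. On $[\pi/2,2]$ it decreases from 0 to $-1.187$. Thus $0<\beta R<1.9<\kappa R$.

The closed channels have logarithmic derivatives $-\kappa_L$, with $\kappa_L$ increasing in $L$. With $y=\kappa R$,
$$\kappa_1-\kappa=\frac{1}{R(1+y)},\qquad \kappa_2-\kappa=\frac{3(y+2)}{R(y^2+3y+3)} .$$
It follows that $\kappa_1-\kappa\le0.3/R$ and $\kappa_2-\kappa<3(\kappa_1-\kappa)$.

On real $1/2^-$ functions in $[0,R]$ we define
\begin{eqnarray}
Q_E[w]&=&\int_0^R\!dr\Big[|w'|^2+\frac{6(\zeta\cdot w)^2}{r^2}+2\mu\,w^T(U-E)w\Big]\nonumber\\
&&+\Big[\kappa|w|^2-(\kappa-\beta)(\xi\cdot w)^2\nonumber\\
&&\qquad+(\kappa_2-\kappa)(\zeta\cdot w)^2\Big]_{r=R}.
\end{eqnarray}
Take $w$ from Eq.~(\ref{w}). The integral is at most the corresponding integral for $u$. By the Schr\"odinger equation, the latter equals
$$u^\dagger u'\big|_R\le-(\beta+0.3/R)|\xi\cdot u|^2-\kappa_1(|u|^2-|\xi\cdot u|^2).$$
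By Eq.~(\ref{zw}), $(\zeta\cdot w)^2\le|u|^2/3$, so the boundary term is at most $\kappa_1|u|^2-(\kappa-\beta)|\xi\cdot u|^2$. Adding the two estimates gives $Q_E[w]\le0$.

Now lower the energy to $E'=k'^2/2\mu$, keeping $\beta$ fixed and letting $\kappa$ and $\kappa_2$ vary. All off-diagonal coefficients of $Q_{E'}$ are non-positive, so its lowest mode $\phi$ can be taken non-negative. Then $\xi\cdot\phi(R)>0$, since otherwise $\phi$ and $\phi'$ would both vanish at $R$.

At $E'=0$, the quantity $Q_0[\phi]-\beta[\xi\cdot\phi(R)]^2$ is the infimum of $2\mu\langle H-M_{\rm th}\rangle$ over all continuations of $\phi$ beyond $R$. It is non-negative, so the lowest eigenvalue of $Q_0$ is positive. By continuity, that eigenvalue vanishes at some $E'\in(0,E]$. The zero mode joins smoothly to decaying closed channels, and its open component has logarithmic derivative $-\beta$. The $S$-wave phase shift therefore satisfies
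\begin{equation}
\delta_S(k')=\frac\pi2+\arctan\frac{\beta}{k'}-k'R\pmod\pi . \label{dS}
\end{equation}
The right-hand side is less than $\pi-k'R$, and at least $\Phi(x)=\pi/2+\arctan(\beta R/x)-x$. Using $C''=(2/x^2-1)C$ we find
$$\frac{d\Phi}{dx}=-\frac{1.61-0.6\,\beta R}{x^2+\beta^2R^2}<0,$$
so $\Phi(x)\ge\Phi(2)=18.7^\circ$. This proves the next statement.

\medskip\noindent{\bf Theorem 3.} {\it Under the assumptions of this subsection, including Eq.~(\ref{range}), suppose that $-k'R\le\delta_S(k')\le18^\circ$ for all $0<k'\le k$. Then neither $P$-wave phase shift passes through $90^\circ$ at $E$.}

\subsection{The isobar channels}

Isospin 2 requires the $\Delta$ isobar. At leading order in $1/N_c$, the spin and isospin of the baryon enter through commuting operators $X^{ia}$ which form a rotation matrix \cite{largeN} (see Ref.~\cite{PS} for pentaquarks). The baryon spin is $S_B^i=-X^{ia}I_B^a$. The potential is Eq.~(\ref{U}) with $\bm\sigma_N$ replaced by $\Sigma^i=X^{ia}\tau^a$, where $\bm\tau/2$ is the meson isospin.

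The $\Sigma^i$ obey the Pauli algebra and commute with $\bm S_B-\bm\Sigma/2$, whose square is $I(I+1)$. At fixed $I$ and $I_3$, the baryon spin space is thus the product of a spin $1/2$, on which $U$ acts, and a spectator of dimension $2I+1$. For $I=0$, $\bm\Sigma=\bm\sigma_N$. At this order the reduced mass is common to all channels, so
\begin{equation}
H_I={\cal P}\,(H_{I=0}\otimes1)\,{\cal P}+(m_\Delta-m_N){\cal P}_\Delta . \label{HI}
\end{equation}
Here ${\cal P}$ projects on $N$ and $\Delta$, and ${\cal P}_\Delta$ on $\Delta$ alone.

The operators $H_{I=0}$, $\Pi$ and the $S$-wave projector all conserve the $J^P$ of the isoscalar problem. The bounds of Theorems 1 and 2 therefore hold for arbitrary superpositions, and they are unaffected by the spectator.

\medskip\noindent{\bf Theorem 4.} {\it Let the isoscalar potential satisfy (A) and (B). For the Hamiltonian (\ref{HI}), every normalized state of any $I$ and $J^P$ satisfies
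\begin{equation}
\langle H_I\rangle\ge M_0^{I=0}+(m_\Delta-m_N)\langle{\cal P}_\Delta\rangle .
\end{equation}
If the meson is purely $\bar D^*$, the right-hand side can be increased by $\epsilon_0\max\{1/2,3P_S/4\}$.}

\section{Numerical results}\label{sec4}

We use $m_D=1867.25$, $m_{D^*}=2008.56$, $m_N=938.92$ and $m_\Delta=1232$ MeV, so that $\epsilon=141.3$ MeV and $\mu=625$ MeV. The dynamical input is taken from Ref.~\cite{HAL}. There is no $1/2^-$ bound state, so $M_0=M_{\rm th}$ for $I=0$ and $1$. The isoscalar scattering length and effective range are
$$a_0=0.425\pm0.163^{+0.129}_{-0.105}\ {\rm fm},\quad r_0=4.63\pm0.79^{+1.50}_{-0.05}\ {\rm fm},$$
with $k\cot\delta_S=1/a_0+r_0k^2/2$. The isovector phase shift is negative, with a scattering length of $-0.235$ fm. Table~\ref{tab} follows by substitution in Theorems 1--4.

\begin{table}[htb]
\caption{Lower bounds on the masses, rounded to 1 MeV, with the lattice input of Ref.~\cite{HAL}. Conditions (A) and (B) are assumed. The rows with $\bar D^*$ use HQSS ($\epsilon_0=\epsilon$). The last four rows use Eq.~(\ref{HI}).\label{tab}}
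\begin{tabular}{lccc}\toprule
State&$I$&$J^P$&Bound\\\midrule
Any state&$0,1$&all&2806\\
Resonance, $R=2$ fm&$0,1$&$1/2^+,3/2^+$&2837\\
Resonance, $R=1.5$ fm&$0,1$&$1/2^+,3/2^+$&2862\\
$\bar D^*N$ level&$0,1$&all&2877\\
$\bar D^*N$ level, $S$ wave&$0,1$&$1/2^-,3/2^-$&2912\\\midrule
Any state&$2$&all&3099\\
$\bar D\Delta$ level&$1,2$&all&3099\\
$\bar D^*\Delta$ level&$1,2$&all&3170\\
$\bar D^*\Delta$ level, $S$ wave&$1,2$&$1/2^-,3/2^-,5/2^-$&3205\\\bottomrule
\end{tabular}
\end{table}

The first row excludes a strongly stable charmed pentaquark of any spin and parity. It needs only the absence of a $1/2^-$ bound state, and not the value of $a_0$. The tensor condition in (B) is mild. Pion exchange gives $V_T<0$ for $I=0$, and for $I=1$ it satisfies (B) for any monopole cutoff up to 1.4 GeV (see the Appendix).

The $\bar D^*N$ threshold is at 2947 MeV. A level below it is bound by at most 71 MeV, and the limit becomes 46 MeV for $P_S=0.9$ and 35 MeV for $P_S=1$. This confines the $3/2^-$ candidate left open in Ref.~\cite{HAL}, if it exists. The position of the associated resonance also contains a shift from the open channel, which we have not bounded.

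As a check, the $\pi\rho\omega$ model of Ref.~\cite{Y1} places the closed-channel $3/2^-$ level about 132 MeV above its $1/2^-$ ground state for charm, and about 47 MeV above it for bottom. The strongest form of Eq.~(\ref{star}) requires 106 and 35 MeV.

For the resonance rows, the effective range formula gives $\delta_S\le\arctan\sqrt{a_0/2r_0}=12^\circ$. Moving both parameters by one standard deviation in the unfavorable direction gives $16^\circ$, still within Theorem 3. These two rows are less firm than the first. They use the effective range formula beyond its fitted interval and neglect the pion tail outside $R$. Reference~\cite{HAL} estimates a range of about 2 fm.

The ten central values of Ref.~\cite{GKL} respect Table~\ref{tab}. Their error intervals, however, start between about 2380 and 2710 MeV, and our bounds remove the whole part of each interval in which the state would be stable. For $I=2$ the bound lies 155 MeV above the $\bar DN\pi$ threshold, which is the margin available for $1/N_c$ corrections. These corrections are not negligible, since the physical $\bar D\Delta$ reduced mass exceeds $\mu$ by 19\%.

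\section{Summary}\label{sec5}

The spin and parity of the lightest charmed pentaquark have been disputed for more than three decades. In this work, we proved that $J^P=1/2^-$ is lowest for every local $\bar D^{(*)}N$ potential which satisfies (A) and (B). The lattice result in that one channel then excludes stable states in all channels. It also limits the binding of $\bar D^*N$ and $\bar D^*\Delta$ levels and constrains low-lying $P$-wave resonances.

These are lower bounds, and they do not establish that any resonance exists. They are exact for the stated Hamiltonians, but they are not theorems of QCD. Non-local quark exchange, explicit pions and compact five-quark channels are not covered. A stable state of positive parity, as proposed in Ref.~\cite{pos}, would require effects outside our Hamiltonians, a violation of (A) or (B), or a revision of the lattice result.

For experiment, the interval from 2.88 to 2.95 GeV is the natural place to look for a $\bar D^*N$ molecule. The theorems apply equally to $B^{(*)}N$, where a lattice calculation for $J^P=1/2^-$ would decide, under the same conditions, whether any stable state exists.

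\section*{Appendix: Some supplementary derivations}

{\it Optimality of the tensor condition.} Take HQSS with $V_S=0$, and $V_T=g/(2\mu r^2)$ in a shell $d<r<2d$. A deep central well confines the state to the shell, and $\epsilon$ is negligible as $d\to0$. In units of $1/(2\mu r^2)$, the centrifugal and tensor terms for $1/2^+$ have the lowest eigenvalue $2-4g$. Subtracting this number from the $1/2^-$ matrix leaves
$$(4g-2)\oplus\begin{pmatrix}2&-2\sqrt2\\-2\sqrt2&6g\end{pmatrix},$$
which is positive definite for $g>2/3$. The ordering is thus reversed for every $g$ beyond the value allowed by (B).

{\it Optimality of Theorem 2.} Take HQSS and a very wide shell, so that the kinetic energy is negligible. In the shell, let the triplet feel an attraction $-W$ and the singlet an arbitrarily strong repulsion. Since the triplet part of $\xi$ has squared norm $3/4$, the matrix $U$ stays non-negative for any $W<\epsilon/4$. Then $M_0=M_{\rm th}$, while the $S$-wave $3/2^-$ level is bound by nearly $W$. If $t_0$ is also repelled, $U$ stays non-negative for $W<\epsilon/2$, and the pure $\bar D^*N$ state $e_4$ is bound by nearly $W$.

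{\it The pion tensor force.} With the quark-model sign of the couplings and a monopole form factor at each vertex,
$$V_T=\bm\tau\!\cdot\!\bm\tau_N\frac{g_\pi g_A}{48\pi F^2}\,\frac r4\int_{m_\pi^2}^{\Lambda^2}\!ds\,(s-m_\pi^2)\,e^{-r\sqrt s}.$$
This is negative for $I=0$. For $I=1$ we drop $m_\pi$, which increases the integral, and use $t^3e^{-t}\le27e^{-3}$. We find
$$3\mu r^2V_T\le\frac{\mu g_\pi g_A}{16\pi F^2}\,\frac{27\Lambda}{2e^3}=\frac{\Lambda}{1.41\ {\rm GeV}}$$
for $g_\pi=0.57$, $g_A=1.27$ and $F=92.2$ MeV.

{\it A spin-orbit force.} Add $V_{LS}\bm L\cdot(\bm\sigma_q+\bm\sigma_N)/2$ and put $\lambda=1-\mu r^2V_{LS}$. On the triplet, this replaces $L^2$ by $\lambda L^2+(1-\lambda)(n-2)$. The eigenvalues displayed before Eq.~(\ref{cent}) become $(\sqrt n-\sqrt2)(\sqrt n+\sqrt2\pm2\lambda)$, and the next value after $n=2$ is $n=6$. Hence Eq.~(\ref{master}) remains valid for $J^P\ne1/2^+$ if $0\le\lambda\le(\sqrt6+\sqrt2)/2$.

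{\it Relativistic kinematics.} Consider
$$H=\sqrt{\bm p^2+m_N^2}+\sqrt{\bm p^2+m_{D^*}^2}-G(\bm p^2)\,\Pi+V,$$
where $G=\sqrt{\bm p^2+m_{D^*}^2}-\sqrt{\bm p^2+m_D^2}$, so that each channel has its physical masses. Let $V=U-U(\infty)$ itself satisfy (A), as it does under HQSS. For $J^P\ne1/2^+$, let $\cal F$ be the map (\ref{v}). For $1/2^+$, assume that $V$ also satisfies (B) with $V_T\le0$, and let $\cal F$ be the map (\ref{w}).

By Sec.~\ref{sec3}, $\cal F$ preserves the norm and increases neither $\langle\bm p^2\rangle$ nor $\langle V\rangle$. It also satisfies $\|{\cal F}u-{\cal F}\phi\|\le\|u-\phi\|$. Following the method of nonlinear interpolation \cite{Tartar}, we write
$$\Big\langle u\Big|\frac{\bm p^2}{\bm p^2+s}\Big|u\Big\rangle=\min_\phi\Big[\|u-\phi\|^2+\frac{\langle\phi|\bm p^2|\phi\rangle}{s}\Big].$$
Using ${\cal F}\phi$ as a trial function shows that $\cal F$ does not increase the left-hand side. The same then holds for each square root, because
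$$\sqrt{\bm p^2+m^2}=m+\int_{m^2}^\infty\frac{ds}{\pi}\frac{\sqrt{s-m^2}}{s}\,\frac{\bm p^2}{\bm p^2+s}.$$

Finally, $G=\frac12\int_{m_D^2}^{m_{D^*}^2}ds\,(\bm p^2+s)^{-1/2}$ is a positive superposition of the operators $e^{-t\bm p^2}$. Their partial-wave kernels are proportional to the modified spherical Bessel functions $i_L(rr'/2t)$, and $0\le i_L\le i_0$. Since $\xi\cdot{\cal F}u\ge|\xi\cdot u|$, the term $-G\Pi$ does not increase either. Therefore $M(J^P)\ge M(1/2^-)$ also holds in the relativistic case.

\end{document}
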